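# A short proof that formal $q$-connections admit $q$-oper structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive complex group and let $q\in\mathbb C^\times$ not be a root of unity. Kashyap and Singh proved that every $(G,q)$-connection on the formal punctured disc admits a $(G,q)$-oper structure. We give a short proof that uses no normal form for $q$-connections and no classification of $q$-difference modules.

## 1. Introduction

Let $\mathcal O=\mathbb C[[t]]$ and $F=\mathbb C((t))$. Let $\sigma(f)(t)=f(qt)$, where $q\in\mathbb C^\times$ is not a root of unity. Let $G$ be a connected reductive complex group with Lie algebra $\mathfrak g$, Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. For $w\in W$ put
$$G_w=B(F)\,\dot w\,B(F).$$
List the simple reflections $s_1,\dots,s_r$ in any order, and let $c=s_1\cdots s_r$.

**Theorem** (Kashyap–Singh [KS, Theorem 1.1]). *For every $A\in G(F)$ there is $g\in G(F)$ such that $\sigma(g)Ag^{-1}\in G_c$.*

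### Previous results

For $GL_n$ this is the cyclic vector lemma [DV, Lemma 1.3.1]. Analogues are due to Steinberg [St1] for regular conjugacy classes, to Frenkel and Zhu [FZ] for differential connections, and to Nie [Nie] for Frobenius-twisted conjugacy classes.

To my knowledge, the only previous proof of the Theorem is the one in [KS, §§2–4]. It has two steps.

1. The element $A$ is moved into a cell in the closure of $G_c$. This step starts from the Nie–Zhou normal form and Jordan decomposition for $q$-conjugacy classes [NZ]. It then passes through three nested Levi subgroups, using the structure of twisted centralizers [NZ, DM], associated cocharacters, and straight and superbasic elements [HN].
2. The classes are shown to be $t$-adically open. This step uses the classification of $q$-difference modules [Liu].

### What is new

The contribution of this note is a simpler proof. I keep the plan of combining openness with a closure argument, and replace both steps by direct arguments.

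* **The normal form is replaced by one linear equation.** If $G$ is simple and not of type $\mathrm A$, it suffices to reduce the connection to some proper parabolic subgroup and use induction. The connection acts on the Bruhat–Tits building, where it shifts a ray or fixes a point. A ray gives a parabolic at once. A fixed point forces a nonzero horizontal section of the adjoint bundle, which also gives a parabolic. Type $\mathrm A$ needs only a companion matrix.
* **The classification of modules is replaced by a telescoping sum**, identity (2) below.

The outside inputs are textbook facts about reductive groups and their buildings. They are stated where they are used, and none is a result about $q$-difference equations. Corollary 6 records a slightly stronger statement, which also contains the integral theorem proved separately in [KS, §5].

Several ideas are borrowed. The approximation in Corollary 2 is that of [KS, Lemma 4.6]. Twisted elements are studied as isometries of the building in the Frobenius setting in [CN], and the displacement argument in Lemma 3 is standard in CAT(0) geometry [Br, BH]. The observation that singles out type $\mathrm A$ in Lemma 4 also appears in [HN, KS], and goes back to the Bruhat–Tits classification of anisotropic groups. The operators $1-q^n\bar\Phi$ in that lemma are familiar from [BG].

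### Conventions

It is convenient to work with $a=A^{-1}$. Put
$$g\cdot a=g\,a\,\sigma(g)^{-1},$$
and call the orbit $[a]$ of this action of $G(F)$ the *class* of $a$. We have $(\sigma(g)Ag^{-1})^{-1}=g\cdot a$, and $c^{-1}$ is again a Coxeter element. So the Theorem says that **every class meets every Coxeter cell**.

We attach to $a$ the semilinear Lie algebra automorphism
$$\Phi=\operatorname{Ad}(a)\circ\sigma$$
of $\mathfrak g(F)$. Replacing $a$ by $g\cdot a$ conjugates $a\sigma$ by $g$, and $\Phi$ by $\operatorname{Ad}(g)$.

Call $a$ *reducible* if $[a]$ meets $P(F)$ for a proper parabolic subgroup $P$ of the complex group $G$. Conjugating by $G(\mathbb C)$, we may then take $P\supset B$.

## 2. Classes are open

**Lemma 1.** *Every class $[a]$ is open in the $t$-adic topology of $G(F)$.*

*Proof.* We first show that there is $d\ge0$ such that, for all large $n$,
$$t^n\mathfrak g\ \subset\ (1-\Phi)\bigl(t^{n-d}\mathfrak g(\mathcal O)\bigr)+t^{n+1}\mathfrak g(\mathcal O).\tag{1}$$
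Let $m=\dim\mathfrak g$, and choose $d$ with $\Phi^i\mathfrak g(\mathcal O)\subset t^{-d}\mathfrak g(\mathcal O)$ for $0\le i\le m$. It suffices to treat $t^ne$ for $e$ in a basis of $\mathfrak g$.

The vectors $e,\Phi e,\dots,\Phi^me$ are dependent over $F$. So $\sum_{j=0}^m f_j\Phi^je=0$ for some $f_j\in\mathcal O$, not all in $t\mathcal O$. Put $y_j=\sigma^{-j}(t^nf_j)\,e$. Then $\sum_j\Phi^jy_j=0$, and therefore
$$\sum_j y_j=\sum_j(1-\Phi^j)y_j=(1-\Phi)\sum_{0\le i<j\le m}\Phi^iy_j.\tag{2}$$
The last sum lies in $t^{n-d}\mathfrak g(\mathcal O)$. The left side is congruent to $p(q^{-n})\,t^ne$ modulo $t^{n+1}$, where $p(z)=\sum_jf_j(0)z^j$ is a nonzero polynomial. The numbers $q^{-n}$ are distinct, so $p(q^{-n})\ne0$ for large $n$. This proves (1).

Now regard $G$ as a matrix group, and let $K_n=\{k\in G(\mathcal O):k\equiv1\bmod t^n\}$. Choose $n_0>2d$ such that (1) holds for $n\ge n_0$. Let $n\ge n_0$ and $k\in K_n$, and write $k\equiv1+Y\bmod t^{n+1}$ with $Y\in t^n\mathfrak g$.

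By (1) there is $X\in t^{n-d}\mathfrak g(\mathcal O)$ with $(1-\Phi)X\equiv-Y\bmod t^{n+1}$. In particular $\Phi X\in t^{n-d}\mathfrak g(\mathcal O)$. Since $2(n-d)\ge n+1$, we get $\exp(X)\cdot(ka)=k'a$, where
$$k'=\exp(X)\,k\exp(-\Phi X)\equiv1+X+Y-\Phi X\equiv1\pmod{t^{n+1}}.$$
Thus any element of $K_na$ is moved into $K_{n+1}a$ by an element of $K_{n-d}$. When we iterate, the products of these elements converge in $G(\mathcal O)$, and the limit moves $ka$ to $a$. Hence $K_{n_0}a\subset[a]$. The same argument applies at every point of the class. ∎

**Corollary 2.** *Suppose $v\in W$ is given by a subword of a reduced word for $w$. Then every class that meets $G_v$ meets $G_w$.*

*Proof.* Let $x_i:\mathbb G_a\to G$ parametrize the root subgroup attached to $s_i$ that is not contained in $B$. Then $x_i(t^n)\in G_{s_i}$ and $x_i(t^n)\to1$, so $1$ lies in the $t$-adic closure of $G_{s_i}$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$ we have $G_w=G_{s_{i_1}}\cdots G_{s_{i_l}}$. Hence the closure of $G_w$ contains $\dot v$, and so it contains $G_v$. Now apply Lemma 1. ∎

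## 3. Outside type A, every element is reducible

In this section $G$ is simple and adjoint. Let $\mathfrak h=\operatorname{Lie}T$ and $N=N_G(T)$.

The walls $\{\alpha(x)=m\}$, for roots $\alpha$ and integers $m$, cut the apartment $\mathcal A=X_*(T)\otimes\mathbb R$ into simplices called alcoves. The group $N(F)$ acts on $\mathcal A$ through $X_*(T)\rtimes W$, and is transitive on alcoves. The Bruhat–Tits building $\mathcal X$ contains $\mathcal A$, and $G(F)$ acts on $\mathcal X$ by simplicial isometries. Fix an open alcove $C\subset\mathcal A$ with $0\in\overline C$. Its pointwise stabilizer is an Iwahori subgroup $I\subset G(\mathcal O)$.

We use the following standard facts. See [BT, §§2, 3.2, 7.4] and [Ti, §§2–3], and [MP] for the lattices.

* **(B1)** The space $\mathcal X$ is CAT(0), so geodesics are unique and local geodesics are geodesics [BH, II.1.4]. The apartment $\mathcal A$ is convex and meets each $I$-orbit in exactly one point. An element of $G(F)$ preserving $C$ lies in $N(F)I$.
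* **(B2)** Since $\sigma$ preserves the valuation, the rule $gx\mapsto\sigma(g)x$, for $g\in G(F)$ and $x\in\mathcal A$, defines a simplicial isometry $\sigma$ of $\mathcal X$. It fixes $\mathcal A$ pointwise.
* **(B3)** The stabilizer in $G(F)$ of the point at infinity of a ray in $\mathcal A$ is $P(F)$, for a proper parabolic subgroup $P\supset T$ of $G$.
* **(B4)** For $x\in\mathcal A$, the stabilizer of $x$ in $G(F)$ is the group of $\mathcal O$-points of an affine $\mathcal O$-model of $G$. It preserves the lattices
$$L_x=\mathfrak h(\mathcal O)+\sum_{\alpha(x)+m\ge0}t^m\mathfrak g_\alpha(\mathcal O),\qquad L_x^+=t\,\mathfrak h(\mathcal O)+\sum_{\alpha(x)+m>0}t^m\mathfrak g_\alpha(\mathcal O).$$
The quotient $\mathfrak m_x=L_x/L_x^+$ is a reductive complex Lie algebra with Cartan subalgebra $\mathfrak h$ and roots $\{\alpha:\alpha(x)\in\mathbb Z\}$. If $x\in C$, then $\mathfrak m_x=\mathfrak h$ and $I$ acts trivially on it.

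We also need the following well-known consequence of the completeness of $F$, for which I include a proof.

* **(B5)** Every geodesic ray $\rho:[0,\infty)\to\mathcal X$ is moved into $\mathcal A$ by some element of $G(F)$.

Indeed, we may assume $\rho(0)\in\overline C$. Let $S_n=\{k\in I:k\rho(n)\in\mathcal A\}$. By convexity, each $k\in S_n$ moves all of $\rho([0,n])$ into $\mathcal A$, so the sets $S_n$ decrease. By (B1), $S_n$ is a nonempty coset of the stabilizer of $\rho(n)$ in $I$. By (B4), it is therefore cut out in $I$ by conditions $f(k)\in\mathcal O$ with $f\in F[G]$. These conditions, like those defining $I$, are polynomial equations in the countably many Taylor coefficients of $k$. Any finitely many of them have a common solution. The Nullstellensatz holds in countably many variables because $\mathbb C$ is uncountable, so $\bigcap_nS_n\ne\varnothing$.

**Lemma 3.** *Either $a$ is reducible, or some element of $[a]$ fixes a point of $\overline C$.*

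*Proof.* Consider the isometry $\phi=a\sigma$ of $\mathcal X$. We claim that the displacement $d(y,\phi y)$ attains its infimum.

Given an alcove $D$, use (B1) to choose $g\in G(F)$ with $gD=C$ and $g\phi D\subset\mathcal A$. Then $g\phi g^{-1}$ restricts to an isometry $u$ from $\overline C$ onto a closed alcove of $\mathcal A$. The least displacement of $\phi$ on $\overline D$ is $\min_{x\in\overline C}d(x,ux)$. Only finitely many such maps $u$ give a value below any given bound. This proves the claim.

Let $y$ have minimal displacement $\delta$. If $\delta=0$, choose $g$ with $gy\in\overline C$. Then $g\phi g^{-1}=(g\cdot a)\sigma$ fixes $gy$, and by (B2) so does $g\cdot a$.

If $\delta>0$, let $z$ be the midpoint of $[y,\phi y]$. Then
$$\delta\le d(z,\phi z)\le d(z,\phi y)+d(\phi y,\phi z)=\delta .$$
So the path $\rho=\bigcup_{n\ge0}\phi^n[y,\phi y]$ is locally geodesic. It is therefore a geodesic ray, and $\phi$ maps it into itself. By (B5), choose $g$ with $g\rho\subset\mathcal A$. By (B2), $g\cdot a$ maps the ray $g\rho$ into itself. So $a$ is reducible by (B3). ∎

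**Lemma 4.** *Suppose $G$ is not of type $\mathrm A$ and $a$ fixes a point $x\in\overline C$. Then $\Phi X=X$ for some nonzero $X\in\mathfrak g(F)$.*

*Proof.* Both $\operatorname{Ad}(a)$ and $\sigma$ preserve $L=L_x$ and $L_x^+$. So $\Phi$ induces a $\mathbb C$-linear automorphism of the Lie algebra $\mathfrak m_x$. We first show that it has eigenvalue $1$.

Suppose $x$ lies on a wall. Then $[\mathfrak m_x,\mathfrak m_x]$ is a nonzero semisimple Lie algebra. Every automorphism of such an algebra preserves a Borel subalgebra $\mathfrak b$ [St2, Theorem 7.2]. It permutes the simple roots, viewed as linear forms on $\mathfrak b$, and fixes their sum. So it has eigenvalue $1$.

Suppose instead that $x\in C$. Then $a$ preserves $C$, so $a=\tau k$, where $k\in I$ and $\tau\in N(F)$ preserves $C$. By (B4), $\Phi$ acts on $\mathfrak m_x=\mathfrak h$ as the linear part of $\tau$. Now $\tau$ permutes the vertices of $C$ by an automorphism of the extended Dynkin diagram. Outside type $\mathrm A$ this diagram is a tree with at least three nodes. The barycentre of the leaves and the barycentre of the other vertices are therefore two distinct fixed points of $\tau$. Their difference is a nonzero vector fixed by the linear part of $\tau$.

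It remains to lift the eigenvalue to $L$. Let $\bar\Phi$ be the map induced on $L/tL$. On $t^nL/t^{n+1}L$, the operator $1-\Phi$ acts as $1-q^n\bar\Phi$. Since $q$ is not a root of unity, there is $n_0\ge1$ such that this is invertible for all $n\ge n_0$. By completeness, $1-\Phi$ maps $t^{n_0}L$ onto itself.

The finite-dimensional space $L/t^{n_0}L$ has $\mathfrak m_x$ as a $\Phi$-equivariant quotient, so $\Phi$ has eigenvalue $1$ on it. Thus there is $X_1\in L\setminus t^{n_0}L$ with $(1-\Phi)X_1\in t^{n_0}L$. Write $(1-\Phi)X_1=(1-\Phi)X_2$ with $X_2\in t^{n_0}L$, and take $X=X_1-X_2$. ∎

**Lemma 5.** *If $\Phi X=X$ for some nonzero $X\in\mathfrak g(F)$, then $a$ is reducible.*

*Proof.* The operator $D=\operatorname{ad}X$ commutes with $\Phi$. Since $X=\operatorname{Ad}(a)\sigma(X)$, the characteristic polynomial of $D$ has coefficients in $F^\sigma=\mathbb C$. So the eigenvalues of $D$ are complex numbers. We construct a $\Phi$-stable proper parabolic subalgebra $\mathfrak p\subset\mathfrak g(F)$.

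If $D$ is not nilpotent, rescale $X$ by a complex number so that $-1$ is an eigenvalue. Let $\mathfrak p$ be the sum of the generalized eigenspaces of $D$ for the eigenvalues with nonnegative real part.

If $D$ is nilpotent, put
$$\mathfrak p=\sum_{j\ge0}\bigl(\operatorname{im}D^j\cap\ker D^{j+1}\bigr).$$
By the Jacobson–Morozov theorem [Bou, Ch. VIII, §11], $X$ belongs to an $\mathfrak{sl}_2$-triple $(X,H,Y)$. Checking on each irreducible $\mathfrak{sl}_2$-module shows that $\mathfrak p$ is the sum of the eigenspaces of $\operatorname{ad}H$ with nonnegative eigenvalue.

In both cases $\mathfrak p$ is the nonnegative part of a nontrivial real grading of the semisimple Lie algebra $\mathfrak g(F)$, so it is a proper parabolic subalgebra. It is $\Phi$-stable because $\Phi$ is $\mathbb C$-linear and commutes with $D$.

Every parabolic $F$-subgroup is $G(F)$-conjugate to a standard one [Bo, 21.12]. So $\operatorname{Ad}(g)\mathfrak p=(\operatorname{Lie}P)(F)$ for some $g\in G(F)$ and some proper parabolic $P\supset B$. This subalgebra is stable under both $\operatorname{Ad}(g\cdot a)\circ\sigma$ and $\sigma$. Hence $g\cdot a$ lies in its normalizer, which is $P(F)$. ∎

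Lemmas 3, 4 and 5 together show that, **if $G$ is simple, adjoint and not of type $\mathrm A$, then every $a\in G(F)$ is reducible.**

## 4. Proof of the Theorem

We show that $[a]$ meets $G_c$ by induction on the semisimple rank $r$. If $r=0$, then $G_c=G(F)$.

**Reduction to simple adjoint groups.** Let $\pi:G\to\bar G$ be the adjoint quotient, and let $\bar T=\pi(T)$. The Bruhat decomposition gives $\bar G(F)=\bar T(F)\,\pi(G(F))$, and shows that $G_c$ is the preimage of $\bar G_c$ in $G(F)$. The twisted action of $\bar T(F)$ preserves $\bar G_c$. So the statement for $\bar G$ implies the statement for $G$. Finally, $\bar G$ is a product of simple adjoint groups, and $\bar G_c$ is a product of Coxeter cells. We may therefore assume that $G$ is simple and adjoint.

**Case 1: $a$ is reducible.** We may assume $a\in P(F)$, where $P\supset B$ is a proper parabolic with Levi subgroup $M\supset T$ and unipotent radical $U$. Write $a=mu$ with $m\in M(F)$ and $u\in U(F)$. Let $c'$ be the subword of $c$ formed by the simple reflections of $M$. It is a Coxeter element for $M$.

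By induction, there is $g\in M(F)$ with $g\cdot m\in M_{c'}\subset G_{c'}$. Since $\sigma(g)u\sigma(g)^{-1}\in U(F)\subset B(F)$, we get
$$g\cdot a=(g\cdot m)\,\sigma(g)u\sigma(g)^{-1}\in G_{c'}.$$
By Corollary 2, $[a]$ meets $G_c$.

**Case 2: $a$ is not reducible.** By Section 3, $G=PGL_n$. We may take $B$ upper triangular and $T$ diagonal. Then $c\in S_n$ is an $n$-cycle, and we take $\dot c$ to be its permutation matrix.

Lift $a$ to $GL_n(F)$, let $\varphi=a\sigma$ act on $F^n$, and pick a nonzero $v\in F^n$. The vectors $v,\varphi v,\dots,\varphi^{n-1}v$ form a basis. Otherwise they would span a proper nonzero $\varphi$-stable subspace, and moving it to a coordinate subspace would show that $a$ is reducible.

Let $e_1,\dots,e_n$ be the standard basis, and define $g\in GL_n(F)$ by
$$g(\varphi^{j-1}v)=e_{c^j(n)},\qquad 1\le j\le n.$$
Then $(g\cdot a)e_i=g\varphi g^{-1}e_i=e_{c(i)}$ for all $i\ne n$. So $\dot c^{-1}(g\cdot a)$ fixes $e_1,\dots,e_{n-1}$, and is therefore upper triangular. Hence the image of $g\cdot a$ in $G(F)$ lies in $G_c$. ∎

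**Corollary 6.** *Let $G$ be connected reductive, and let $w\in W$ have a reduced word containing every simple reflection. For every $A\in G(F)$ there is $k\in G(\mathcal O)$ with $\sigma(k)Ak^{-1}\in G_w$.*

*Proof.* A reduced word for $w^{-1}$ has a Coxeter element as a subword. By the Theorem and Corollary 2, $g\cdot A^{-1}\in G_{w^{-1}}$ for some $g\in G(F)$. By the Iwasawa decomposition, $g=bk$ with $b\in B(F)$ and $k\in G(\mathcal O)$. The twisted action of $B(F)$ preserves each cell, so $k\cdot A^{-1}\in G_{w^{-1}}$. Now take inverses. ∎

The case $w=c$ and $A\in G(\mathcal O)$ is [KS, Theorem 1.4].
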